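\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Realizing Commutative Monoids by $\aleph _1$-Separable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that every commutative monoid of cardinality at most
$\aleph _2$ is realized, under direct sum, by the isomorphism types of a
family of $\aleph _1$-separable abelian groups of cardinality $\aleph _1$.
All the groups can be taken from a single quotient-equivalence class. This
extends a theorem of Eklof and Shelah, who realized the finite cyclic groups.
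If $2^{\aleph _1}=\aleph _2$, the result determines exactly which monoids are
realized. The bound $\aleph _2$ cannot be raised in ZFC, even if
$2^{\aleph _1}$ is assumed to be large.
\end{abstract}
\maketitle

\section*{Introduction}

The test problems of Kaplansky \cite{K} ask whether two groups in a given
class must be isomorphic when each is isomorphic to a direct summand of the
other, or when they have isomorphic squares. Corner \cite{C64} refuted both
at once for countable torsion-free abelian groups: for each $r\geq 1$ he
found such a group $M$ with $M^m\cong M^k$ exactly when $m\equiv k\pmod r$.
Eklof and Shelah \cite{ES} proved in ZFC that there is also an
$\aleph _1$-separable group of cardinality $\aleph _1$ with this property.

Their theorem says that every finite cyclic group occurs in the semigroup of
isomorphism types of such groups. We ask what else occurs. In what follows,
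groups are abelian and monoids are commutative and written additively. In a
monoid $S$ we write $s\leq s'$ if $s'\in s+S$. A family of groups
$\{M_s:s\in S\}$ \textit{realizes} $S$ if for all $s,s'\in S$:

\begin{quote}
(i) $M_s\oplus M_{s'}\cong M_{s+s'}$;

(ii) $M_s\cong M_{s'}$ only if $s=s'$;

(iii) $M_s$ is isomorphic to a direct summand of $M_{s'}$ only if $s\leq s'$.
\end{quote}

\noindent (We do not require $M_0=0$. Semigroups are covered by adjoining a
zero.) Call $S$ \textit{realizable} if it is realized by
$\aleph _1$-separable groups of cardinality $\aleph _1$. Our main result is a
theorem of ZFC.

\begin{theorem}
\label{main}Every monoid of cardinality at most $\aleph _2$ is realizable,
and so is every direct product of $\aleph _1$ such monoids. Moreover, for any
stationary set $E\subseteq \omega _1$ of limit ordinals, the groups can be
chosen to be pairwise quotient-equivalent, with filtrations whose
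$\alpha $-th quotient is $\Q^{(\omega )}$ for $\alpha \in E$ and is free for
$\alpha \notin E$.
\end{theorem}

There are only $2^{\aleph _1}$ isomorphism types of groups of cardinality
$\aleph _1$, so the most one could hope for is that all monoids of
cardinality at most $2^{\aleph _1}$ are realizable. That statement is
independent of ZFC, and $\aleph _2$ is the best bound which ZFC provides:

\begin{theorem}
\label{sharp}{\rm (a)} If $2^{\aleph _1}=\aleph _2$ (for example, under
V = L or PFA), then a monoid is realizable if and only if its cardinality is
at most $2^{\aleph _1}$.

{\rm (b)} Martin's Axiom implies that every monoid of cardinality less than
$2^{\aleph _0}$ is realizable.

{\rm (c)} Let $\kappa \geq \aleph _3$ be regular and add $\kappa $ Cohen
reals to a model of GCH. In the extension $2^{\aleph _1}=\kappa $, but no
family of groups of cardinality $\aleph _1$ satisfies {\rm (i)} and
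{\rm (ii)} for the monoid $(\omega _3,\max )$.
\end{theorem}

Here are three special cases of Theorem \ref{main}. The theorem of \cite{ES}
is the case $n=1$ of the first.

\begin{corollary}
\label{cor}The following hold for $\aleph _1$-separable groups of cardinality
$\aleph _1$.

{\rm (a)} For all $n,r\geq 1$ there is $M$ such that, for $1\leq m<k$,
$M^m\cong M^k$ if and only if $m\geq n$ and $r$ divides $k-m$.

{\rm (b)} Every abelian group of cardinality at most $2^{\aleph _1}$ is
realizable. In particular, there are $2^{\aleph _1}$ pairwise non-isomorphic
groups which have isomorphic squares and are isomorphic to direct summands of
one another.

{\rm (c)} Every quasi-order of cardinality at most $\aleph _2$ is the
relation ``is isomorphic to a direct summand of'' on some family of pairwise
non-isomorphic groups.
\end{corollary}

We recall the terminology (cf. \cite[Chap. VIII]{EM}, \cite{EFS}). A group is
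$\aleph _1$\textit{-separable} if each of its countable subsets lies in a
countable free direct summand. A group $M$ of cardinality $\aleph _1$ has this
property just when it has a \textit{filtration}: a continuous chain
$\{M_\alpha :\alpha <\omega _1\}$ of countable free subgroups, with union $M$,
such that $M_0=0$ and each $M_{\alpha +1}$ is a direct summand of $M$. Two
such groups are \textit{quotient-equivalent} if they have filtrations whose
quotients $M_{\alpha +1}/M_\alpha $ are isomorphic for every $\alpha $. This
relation is known to be weaker than isomorphism; see \cite{E}, where a
classification by a finer relation is obtained from MA + $\lnot $CH.

Before \cite{ES}, Thom\'{e} \cite{Th} had obtained Corner's examples for this
class assuming V = L, and had settled the second test problem in ZFC. Later
work has carried such examples to $\aleph _n$-free groups \cite{GHS} and to
modules over rings which are not pure semisimple \cite{AGS}, at cardinalities
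above the continuum. The representation of arbitrary commutative semigroups
by isomorphism types was studied by Trnkov\'{a} \cite{Tr}, and Ketonen
\cite{Ke} proved that every countable one is represented by products of
countable Boolean algebras.

The group in \cite{ES} is a module over a countable ring, and its powers are
told apart by their quotients. The authors point out that their construction
accepts any countable ring with free additive group. In view of the rings of
Bergman and Dicks \cite{B}, \cite{BD}, this suggests the countable case of
Theorem \ref{main}, without the clause on quotients. The main difficulty here
is to make groups of cardinality $\aleph _1$ satisfy $\aleph _2$ prescribed
relations, with no prediction or uniformization principle available.

\smallskip

We keep from \cite{ES} the plan of attaching a countable template along the
branches of a tree and testing isomorphisms on a closed unbounded set. The
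nodes of our tree are labelled by elements of one countable monoid, and each
relation of $S$ is required to hold only far out along most branches. The
template is built so as to absorb the finitely many errors on a branch. Its
ring comes from Ara and Goodearl's version \cite{AG} of the Bergman--Dicks
construction, and we use the familiar coding of a module by distinguished
subgroups (cf. \cite{C69}). The labelling is an embedding into a reduced
power, obtained by adapting Keisler's saturation argument \cite{Kei}; for
related universality theorems see \cite{KS} and \cite{KSV}. Theorem
\ref{sharp}(c) uses Kunen's argument by isomorphism of names \cite{Ku}.

\section{The template}

We regard a monoid as a structure for the language $\{+,\leq \}$. For each
existential sentence of this language which holds in some monoid, choose a
countable monoid in which it holds, and let $D$ be the direct sum of the
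chosen monoids. Each summand is a substructure of $D$; for the relation
$\leq $ this is seen by projecting onto the summand. Hence $D$ is a countable
monoid, and \textit{an existential sentence which holds in some monoid holds
in} $D$. We fix $D$ for the rest of the paper.

The letters $\sigma ,\tau ,\rho $ denote non-empty sequences
$(\sigma (1),\sigma (2),\dots )$, finite or infinite, of elements of $D$. We
write $\sigma |n$ for the initial segment of length $n$, and $\sigma a$ for
the finite sequence $\sigma $ followed by $a$. ``Almost all'' means all but
finitely many.

The template will consist of groups $F_\sigma $, for finite $\sigma $, with
$F_\sigma \subseteq F_{\sigma a}$. For infinite $\sigma $ we then put
$F_\sigma =\bigcup_nF_{\sigma |n}$. If $\sigma $ and $\tau $ are infinite,
call a homomorphism $\psi :F_\sigma \rightarrow F_\tau $ \textit{tame} if for
each $v\in F_\sigma $ there are infinitely many $n$ such that
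\begin{equation*}
v\in kF_{\sigma |n}\ \Longrightarrow \ \psi (v)\in kF_{\tau |n}\qquad
\text{for all integers }k\geq 1.
\end{equation*}

\begin{proposition}
\label{tem}There are groups $F_\sigma \cong \Z^{(\omega )}$, for finite
$\sigma $, such that $F_\sigma \subseteq F_{\sigma a}$ and the following hold.

{\rm (a)} $F_\sigma \cong \Q^{(\omega )}$ for every infinite $\sigma $.

{\rm (b)} There are isomorphisms
$\theta _{\sigma ,\tau ,\rho }:F_\sigma \oplus F_\tau \rightarrow F_\rho $,
for all $\sigma ,\tau ,\rho $ of the same finite length, such that
$\theta _{\sigma a,\tau b,\rho c}$ extends $\theta _{\sigma ,\tau ,\rho }$
whenever $a+b=c$.

{\rm (c)} Let $\sigma ,\tau $ be infinite and let
$\psi :F_\sigma \rightarrow F_\tau $ and $\psi ':F_\tau \rightarrow F_\sigma $
be tame, with $\psi '\psi =1$. Then $\sigma (n)\leq \tau (n)$ for almost all
$n$. If also $\psi \psi '=1$, then $\sigma (n)=\tau (n)$ for almost all $n$.
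\end{proposition}

We prepare for the proof with two lemmas on modules. Let
$D'=D\cup \{\infty \}$, where $\infty $ is a new element and
$a+\infty =\infty $ for all $a\in D'$. On $D$ the relation $\leq $ of $D'$
agrees with that of $D$.

\begin{lemma}
\label{ring}There are a countable ring $A$ and non-zero cyclic right
$A$-modules $P_a$ $(a\in D')$, free as abelian groups, such that
$P_a\oplus P_b\cong P_{a+b}$. Moreover, if the $A$-module $\Q\otimes P_a$ is
isomorphic to a direct summand of $\Q\otimes P_b$, then $a\leq b$, and if the
two are isomorphic, then $a=b$.
\end{lemma}

\begin{proof}
Let $L$ be the $\Q$-algebra, without unit, with the following presentation.
The generators are pairwise orthogonal idempotents $e_a$ ($a\in D'$) and, for
each pair $\pi =(a_1,a_2)\in D'\times D'$ and $i=1,2$, elements
\begin{equation*}
x_{\pi ,i}=e_{a_1+a_2}x_{\pi ,i}e_{a_i},\qquad
y_{\pi ,i}=e_{a_i}y_{\pi ,i}e_{a_1+a_2}.
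\end{equation*}
The remaining relations are
\begin{equation*}
y_{\pi ,i}x_{\pi ,i}=e_{a_i},\qquad y_{\pi ,i}x_{\pi ,j}=0\ \ (i\neq j),\qquad
x_{\pi ,1}y_{\pi ,1}+x_{\pi ,2}y_{\pi ,2}=e_{a_1+a_2}.
\end{equation*}
This is the Leavitt path algebra of the separated graph with vertex set $D'$
which has, for each $\pi $, a class of two edges going from $a_1+a_2$ to $a_1$
and to $a_2$. We use two results of Ara and Goodearl.

First, $L$ has a $\Q$-basis consisting of the $e_a$ and of those non-empty
words in the $x$'s and $y$'s in which the idempotents of adjacent letters
match and no subword $y_{\pi ,i}x_{\pi ,j}$ or $x_{\pi ,2}y_{\pi ,2}$ occurs
\cite[Cor. 2.8]{AG}. Second, the monoid $\mathcal{V}(L)$ of Murray--von
Neumann classes of idempotent matrices over $L$ is presented by the generators
$[e_a]$ and the relations $[e_a]+[e_b]=[e_{a+b}]$ \cite[Thm. 4.3]{AG}. Thus
$\mathcal{V}(L)$ is $D'$ with a new zero adjoined.

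The defining relations rewrite every word as an integer combination of basis
words, so the $\Z$-span $\Lambda $ of the basis is a subring of $L$. Let $A$
be $\Lambda $ with a unit adjoined, and let $P_a=e_aA=e_a\Lambda $. This is a
subgroup of the free group $\Lambda $. The map
$(w_1,w_2)\mapsto x_{\pi ,1}w_1+x_{\pi ,2}w_2$ is an isomorphism of
$P_{a_1}\oplus P_{a_2}$ onto $P_{a_1+a_2}$, with inverse
$w\mapsto (y_{\pi ,1}w,y_{\pi ,2}w)$.

We have $\Q\otimes P_a=e_aL$, and every $A$-homomorphism
$e_aL\rightarrow e_bL$ is left multiplication by an element of $e_bLe_a$. So
if $e_aL$ is isomorphic to a summand of $e_bL$, there are $w\in e_bLe_a$ and
$z\in e_aLe_b$ with $zw=e_a$. Then $[e_b]=[e_a]+[e_b-wz]$, whence $a\leq b$.
For an isomorphism we also have $wz=e_b$, whence $a=b$.
\end{proof}

Let $R$ be the countable ring of eventually constant sequences
$(r_1,r_2,\dots )$ of elements of $A$. Let $U$ be the right $R$-module of
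eventually constant sequences of elements of $P_\infty $. It is generated by
the constant sequence $u$ whose value is a generator of $P_\infty $. For
finite or infinite $\sigma $ put
\begin{equation*}
X_\sigma =U\oplus \bigoplus_nP_{\sigma (n)},
\end{equation*}
where $R$ acts on the $n$-th summand $P_{\sigma (n)}$ through its $n$-th
coordinate. As a group, $U$ is the direct sum of the constant sequences and
the finitely supported ones; so $X_\sigma \cong \Z^{(\omega )}$ as a group.
We have $X_\sigma \subseteq X_{\sigma a}$ for finite $\sigma $, and
$X_\sigma =\bigcup_nX_{\sigma |n}$ for infinite $\sigma $. The next lemma
expresses the fact that $U$ absorbs finitely many of the other summands, but
no more.

\begin{lemma}
\label{absorb}{\rm (a)} If $\sigma ,\tau ,\rho $ have the same finite length,
then $X_\sigma \oplus X_\tau \cong X_\rho $ as $R$-modules. If $a+b=c$, each
such isomorphism extends to an isomorphism
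$X_{\sigma a}\oplus X_{\tau b}\rightarrow X_{\rho c}$.

{\rm (b)} Let $\sigma ,\tau $ be infinite. If the $R$-module
$\Q\otimes X_\sigma $ is isomorphic to a direct summand of $\Q\otimes X_\tau $,
then $\sigma (n)\leq \tau (n)$ for almost all $n$. If the two are isomorphic,
then $\sigma (n)=\tau (n)$ for almost all $n$.
\end{lemma}

\begin{proof}
(a) Applying one isomorphism $P_\infty \oplus P_\infty \cong P_\infty $ in
every coordinate gives $U\oplus U\cong U$. Applying
$P_\infty \oplus P_{\sigma (n)}\cong P_\infty $ in the finitely many
coordinates where $\sigma $ is defined gives $X_\sigma \cong U$, and likewise
for $\tau $ and $\rho $. This proves the first assertion. For the second, use
$P_a\oplus P_b\cong P_c$ on the new summands, on all of which $R$ acts through
the same coordinate.

(b) Let $\varepsilon _n\in R$ be the central idempotent belonging to the
$n$-th coordinate, and let
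$\varphi :\Q\otimes X_\sigma \rightarrow \Q\otimes X_\tau $ be any
$R$-homomorphism. For almost all $n$ we have
$\varphi (u)\varepsilon _n\in \Q\otimes U$. Since $U=uR$, for these $n$ the
map $\varphi $ takes $(\Q\otimes U)\varepsilon _n$ into itself. It therefore
induces an $A$-homomorphism
\begin{equation*}
\varphi _n:\Q\otimes P_{\sigma (n)}\cong
(\Q\otimes X_\sigma )\varepsilon _n/(\Q\otimes U)\varepsilon _n
\longrightarrow \Q\otimes P_{\tau (n)}.
\end{equation*}
The same applies to a homomorphism $\varphi '$ in the other direction. If
$\varphi '\varphi =1$, then $\varphi _n'\varphi _n=1$ for almost all $n$, and
similarly for $\varphi \varphi '$. Now apply Lemma \ref{ring}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tem}]
For a right $R$-module $X$ consider the following additive maps from
$X\oplus X$ to $X$:
\begin{equation*}
(x,y)\mapsto x,\qquad \qquad (x,y)\mapsto y-xr\quad (r\in R).
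\end{equation*}
List them as $\lambda _p$, where $p$ runs over the primes, in the same way for
all $X$. They commute with $R$-homomorphisms. Put
$Y_\sigma =X_\sigma \oplus X_\sigma $, and let $Y_\sigma ^p$ be the kernel of
$\lambda _p$ on $Y_\sigma $. For $\sigma $ of finite length $n$ define
\begin{equation*}
F_\sigma =\frac 1{n!}\Bigl(Y_\sigma +\sum_{p\leq n}p^{-n}Y_\sigma ^p\Bigr)
\subseteq \Q\otimes Y_\sigma .
\end{equation*}
This group lies between $Y_\sigma $ and $N^{-1}Y_\sigma $ for some integer
$N$, so it is isomorphic to $\Z^{(\omega )}$. Clearly
$F_\sigma \subseteq F_{\sigma a}$. For infinite $\sigma $ we get
$F_\sigma =\Q\otimes Y_\sigma $, which proves (a).

Using Lemma \ref{absorb}(a), choose $R$-isomorphisms
$X_\sigma \oplus X_\tau \rightarrow X_\rho $ by recursion on the common
length, extending the previous choice whenever the last entries satisfy
$a+b=c$. Each induces an isomorphism $Y_\sigma \oplus Y_\tau \rightarrow Y_\rho $
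carrying $Y_\sigma ^p\oplus Y_\tau ^p$ onto $Y_\rho ^p$ for all $p$. Since the
lengths are equal, its $\Q$-linear extension carries $F_\sigma \oplus F_\tau $
onto $F_\rho $. This proves (b).

For (c), let $\psi :F_\sigma \rightarrow F_\tau $ be tame and let
$v\in Y_\sigma ^p$. Then $v\in n!\,p^nF_{\sigma |n}$ for almost all $n$, so
$\psi (v)\in n!\,p^nF_{\tau |n}$ for infinitely many $n$. As $\lambda _p$
vanishes on $Y_\tau ^p$, for these $n$ we have
\begin{equation*}
\lambda _p(\psi (v))\in p^n(\Z_{(p)}\otimes X_\tau ),
\end{equation*}
where $\Z_{(p)}$ is the localization of $\Z$ at $p$. Since $X_\tau $ is a free
group, $\lambda _p(\psi (v))=0$. Thus $\psi $, which is $\Q$-linear, preserves
the kernel of every $\lambda _p$. These kernels include the two axes and the
diagonal, so $\psi =\varphi \oplus \varphi $ for some additive map
$\varphi :\Q\otimes X_\sigma \rightarrow \Q\otimes X_\tau $. They also include
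the graph of each $r\in R$, so $\varphi $ is $R$-linear. The same holds for
$\psi '$, and (c) follows from Lemma \ref{absorb}(b).
\end{proof}

\section{The labelling of the tree}

Let $E\subseteq \omega _1$ be a stationary set of (non-zero) limit ordinals.
Partition it into stationary sets $E_i$ ($i<\omega _1$). By moving countably
many elements of each $E_i$ into $E_0$, we may suppose that $i<\delta $ for
all $\delta \in E_i$. For $\delta \in E_i$ choose a \textit{surjection}
$\eta _\delta :\omega \rightarrow \delta $ with $\eta _\delta (0)=i$.

Let $T$ be the set of non-empty finite sequences $t=(t(0),\dots ,t(n-1))$ of
countable ordinals, and $T_\alpha $ the set of those whose entries are all less
than $\alpha $. For $\delta \in E$ we call
$B_\delta =\{\eta _\delta |n:n\geq 1\}$ a \textit{branch}. Distinct branches
have finite intersection. Also $B_\delta \subseteq T_\alpha $ if
$\delta \leq \alpha $, while $B_\delta \cap T_\alpha $ is finite if
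$\alpha <\delta $. A \textit{labelling} is a function $f:T\rightarrow D$.

\begin{proposition}
\label{lab}Let $S$ be a monoid of cardinality at most $\aleph _2$. There are
labellings $f_s$ $(s\in S)$ with the following property. If $\chi $ is an
existential formula and $S\models \chi (s_1,\dots ,s_k)$, then for all but
countably many $\delta \in E$,
\begin{equation*}
D\models \chi (f_{s_1}(t),\dots ,f_{s_k}(t))\qquad
\text{for almost all }t\in B_\delta .
\end{equation*}
\end{proposition}

\begin{proof}
Well-order $S$ in type at most $\omega _2$. We define the $f_s$ by recursion,
maintaining the stated property for all formulas whose parameters have already
been treated. For sentences it holds by the choice of $D$, and there is
nothing to check at limit stages.

Suppose that $s$ is the next element. It has at most $\aleph _1$
predecessors. So we can list as $\chi _\alpha (x)$ ($\alpha <\omega _1$), with
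repetitions allowed, all the existential formulas satisfied by $s$ whose
parameters precede $s$. For $t\in T$ let $\chi _\alpha ^t(x)$ be the result of
replacing each parameter $s'$ by $f_{s'}(t)$. Say that a finite set
$w\subseteq \omega _1$ is \textit{solvable at} $t$ if some element of $D$
satisfies $\chi _\alpha ^t(x)$ for all $\alpha \in w$.

The formula $\exists x\bigwedge_{\alpha \in w}\chi _\alpha (x)$ is true in $S$
and is equivalent to an existential one. By the inductive hypothesis, for all
but countably many $\delta $, the set $w$ is solvable at almost all
$t\in B_\delta $. A countable ordinal has only countably many finite subsets.
Hence there is a function $b:\omega _1\rightarrow \omega _1$ such that

\begin{quote}
($*$) if $w\subseteq \gamma +1$ is finite and $b(\gamma )<\delta \in E$, then
$w$ is solvable at almost all $t\in B_\delta $.
\end{quote}

\noindent For $t\in T$ put
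\begin{equation*}
w(t)=\{\alpha \in \ran (t):b(\alpha )\leq \max \ran (t)\},
\end{equation*}
and put $w(\emptyset )=\emptyset $. These finite sets increase as $t$ is
extended. Let $k(t)$ be the largest $k\geq 0$, not exceeding the length of
$t$, such that $w(t|k)$ is solvable at $t$. Let $f_s(t)$ be an element of $D$
which satisfies $\chi _\alpha ^t(x)$ for all $\alpha \in w(t|k(t))$.

To check the required property, fix $\alpha $, and let $\delta \in E$ be
greater than both $\alpha $ and $b(\alpha )$. Since $\eta _\delta $ is onto
$\delta $, there is $k$ such that $\alpha $ and $b(\alpha )$ both occur in
$\eta _\delta |k$. Then $\alpha $ belongs to $w=w(\eta _\delta |k)$. If
$\gamma =\max w$, then
$b(\gamma )\leq \max \ran (\eta _\delta |k)<\delta $. So by ($*$), $w$ is
solvable at almost all $t\in B_\delta $. For each such $t$ of length at least
$k$ we have $k(t)\geq k$. Therefore $\alpha \in w(t|k(t))$, and $f_s(t)$
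satisfies $\chi _\alpha ^t(x)$.
\end{proof}

\section{The construction of the groups}

Let $f$ be a labelling. For $t\in T$ of length $n$, let $F_t^f$ be the group
$F_\sigma $ of Proposition \ref{tem} for $\sigma =(f(t|1),\dots ,f(t|n))$.
These groups increase along each branch. For $\delta \in E$ let
$F_\delta ^f=\bigcup_{t\in B_\delta }F_t^f$; this is $F_\sigma $ for the
infinite sequence $\sigma (n)=f(\eta _\delta |n)$.

Define $M^f$ to be the subgroup of $\prod_{t\in T}F_t^f$ consisting of all $m$
such that

\begin{quote}
the support $\supp (m)$ is contained in the union of a finite set and finitely
many branches, and $m(t)$ is eventually constant along every branch.
\end{quote}

\noindent Write $\lim_\delta m\in F_\delta ^f$ for the eventual value of $m$
along $B_\delta $. For $K\subseteq T$ let $M^f(K)$ be the subgroup of elements
with support in $K$. Put $M_0^f=0$, and for $\alpha >0$ put
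\begin{equation*}
M_\alpha ^f=\bigcup_{\beta <\alpha }M^f(T_\beta ).
\end{equation*}
In particular $M_{\alpha +1}^f=M^f(T_\alpha )$. We make three claims about
arbitrary labellings $f,g,h$.

\begin{quote}
($\dagger $) $M^f$ is $\aleph _1$-separable of cardinality $\aleph _1$, with
filtration $\{M_\alpha ^f\}$. The quotient $M_{\alpha +1}^f/M_\alpha ^f$ is
$\Q^{(\omega )}$ if $\alpha \in E$, is $\Z^{(\omega )}$ if $\alpha $ is a
successor, and is $0$ otherwise.

\smallskip

($\dagger \dagger $) Suppose that for each $i<\omega _1$ and all but countably
many $\delta \in E_i$ we have $f(t)+g(t)=h(t)$ for almost all
$t\in B_\delta $. Then $M^f\oplus M^g\cong M^h$.

\smallskip

($\dagger \dagger \dagger $) If $M^f$ is isomorphic to a direct summand of
$M^g$, there is a closed unbounded set $C'$ such that for all
$\delta \in C'\cap E$ we have $f(t)\leq g(t)$ for almost all $t\in B_\delta $.
If $M^f\cong M^g$, the same holds with $f(t)=g(t)$.
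\end{quote}

\noindent We first deduce the main results from these.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=\prod_{i<\omega _1}S_i$, where each $S_i$ has cardinality at most
$\aleph _2$. (For a single monoid, take the other factors to be trivial.) Let
$f_x^i$ ($x\in S_i$) be the labellings given by Proposition \ref{lab} for
$S_i$. For $s\in S$ define
\begin{equation*}
f_s(t)=f_{s(i)}^i(t),\quad \text{where }i=t(0).
\end{equation*}
Thus $f_s$ agrees with $f_{s(i)}^i$ on $B_\delta $ when $\delta \in E_i$. By
($\dagger $), the groups $M^{f_s}$ are quotient-equivalent and have
filtrations of the required kind. We show that they realize $S$.

Proposition \ref{lab} for the formula $x+y=z$, together with
($\dagger \dagger $), gives (i). If $s\neq s'$, choose $i$ with
$s(i)\neq s'(i)$. By Proposition \ref{lab} for the formula $x\neq y$, for all
but countably many $\delta \in E_i$ we have $f_s(t)\neq f_{s'}(t)$ for almost
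all $t\in B_\delta $. Since $E_i$ is stationary, ($\dagger \dagger \dagger $)
gives (ii). If $s\not\leq s'$, then $s(i)\not\leq s'(i)$ for some $i$, and the
same argument with the quantifier-free formula $\lnot (x\leq y)$ gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), use the monoid with one generator $x$ and the relation $nx=(n+r)x$.

For (b), note that $(\Q\oplus \Q/\Z)^{\omega _1}$ is divisible, and that its
torsion-free rank and all its $p$-ranks equal $2^{\aleph _1}$. So it contains
a copy of every group of cardinality at most $2^{\aleph _1}$. It is realizable,
and hence so is each of its subgroups, because (iii) is vacuous for groups.
The second assertion is the case of $(\Z/2\Z)^{\omega _1}$.

For (c), let $J$ be the quasi-order, and let $S$ be the monoid under union
generated by the sets $J_q=\{q':q'\leq q\}$ ($q\in J$). Realize
$S\times \Z^{(J)}$, and take the groups belonging to the pairs $(J_q,1_q)$,
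where $1_q$ is the $q$-th basis element of $\Z^{(J)}$.
\end{proof}

We turn to the three claims, omitting the superscript $f$ when only one
labelling is involved.

\begin{proof}[Proof of $(\dagger )$]
Suppose that $K\subseteq T$ is closed under non-empty initial segments. Each
branch is either contained in $K$ or meets it in a finite set. So if
$m\in M$, the function which agrees with $m$ on $K$ and is zero elsewhere also
belongs to $M$. Therefore
\begin{equation}
\label{split}M=M(K)\oplus M(T\setminus K).
\end{equation}
In particular $M(T_\alpha )$ is a direct summand of $M$. An element of
$M(T_\alpha )$ is determined by finitely many values at nodes of $T_\alpha $
and finitely many limits along branches $B_\delta $ with
$\delta \leq \alpha $, so $M(T_\alpha )$ is countable. It embeds in a product
of copies of $\Z$, and countable subgroups of such a product are free by the
Baer--Specker theorem \cite[Thm. 19.2]{F}. The groups $M(T_\alpha )$ increase
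strictly and their union is $M$. This proves the first assertion.

If $\alpha =\beta +1$, then by (\ref{split}) the quotient
$M_{\alpha +1}/M_\alpha $ is isomorphic to $M(T_\alpha \setminus T_\beta )$,
which is countable and free of infinite rank. Also $M_1=M_0=0$. Now let
$\alpha $ be a limit ordinal, and put $B_\alpha =\emptyset $ if
$\alpha \notin E$. Every branch other than $B_\alpha $ meets $T_\alpha $ inside
some $T_\beta $ with $\beta <\alpha $. Hence
\begin{equation}
\label{bounded}\text{if }m\in M_{\alpha +1},\text{ then }
\supp (m)\setminus B_\alpha \subseteq T_\beta \text{ for some }\beta <\alpha .
\end{equation}
For $\alpha \notin E$ this says that $M_{\alpha +1}=M_\alpha $. For
$\alpha \in E$ it shows that $\lim_\alpha :M_{\alpha +1}\rightarrow F_\alpha $
has kernel $M_\alpha $. This map is onto: given $v\in F_\alpha $, take $m$
equal to $v$ on a suitable final segment of $B_\alpha $ and zero elsewhere. So
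the quotient is $\Q^{(\omega )}$ by Proposition \ref{tem}(a).
\end{proof}

\begin{proof}[Proof of $(\dagger \dagger )$]
Let $Z$ be the set of $\delta \in E$ such that $f(t)+g(t)\neq h(t)$ for
infinitely many $t\in B_\delta $. Let
$K_i=\bigcup \{B_\delta :\delta \in Z\cap E_i\}$ and $K=\bigcup_iK_i$. We
treat the two summands in (\ref{split}) separately.

Each $K_i$ is countable and consists of nodes beginning with $i$. A support
meets only finitely many of the $K_i$, so $M^f(K)=\bigoplus_iM^f(K_i)$. Since
$K_i$ lies in some $T_\alpha $, the group $M^f(K_i)$ is $0$ or
$\Z^{(\omega )}$ according as $K_i$ is empty or not. The same is true for $g$
and $h$. Thus $M^f(K)\oplus M^g(K)\cong M^h(K)$.

For each $t\in T$, Proposition \ref{tem}(b) provides an isomorphism
$\theta _t:F_t^f\oplus F_t^g\rightarrow F_t^h$. The rule
\begin{equation*}
\Theta (m,m')(t)=\theta _t(m(t),m'(t))
\end{equation*}
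defines an isomorphism between the full products, and
$\supp \Theta (m,m')=\supp (m)\cup \supp (m')$. Suppose that these supports are
disjoint from $K$. If $\delta \in Z$, all three functions vanish on
$B_\delta $. If $\delta \in E\setminus Z$, then from some point on the
isomorphisms $\theta _t$ ($t\in B_\delta $) extend one another, and hence so
do their inverses. So $\Theta (m,m')$ is eventually constant along $B_\delta $
if and only if both $m$ and $m'$ are. It follows that $\Theta $ maps
$M^f(T\setminus K)\oplus M^g(T\setminus K)$ onto $M^h(T\setminus K)$.
\end{proof}

\begin{proof}[Proof of $(\dagger \dagger \dagger )$]
We begin by showing that the filtration records divisibility in the groups
$F_t$. Fix $\delta \in E$. For $\alpha <\delta $ let $t_\alpha $ be the
shortest node of $B_\delta \setminus T_\alpha $; its length tends to infinity
as $\alpha $ tends to $\delta $. Let $m\in M_{\delta +1}$ and
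$v=\lim_\delta m$. We claim that for all sufficiently large limit ordinals
$\alpha <\delta $, and all $k\geq 1$,
\begin{equation}
\label{div}m\in kM_{\delta +1}+M_\alpha \ \Longleftrightarrow \
v\in kF_{t_\alpha }.
\end{equation}
Indeed, by (\ref{bounded}), for large $\alpha $ we have
$\supp (m)\setminus B_\delta \subseteq T_\beta $ for some $\beta <\alpha $,
and $m(t)=v$ for all $t\in B_\delta \setminus T_\alpha $. Elements of
$M_\alpha $ vanish at $t_\alpha $, so evaluation at $t_\alpha $ gives the
implication from left to right. Conversely, suppose $v=kv_1$ with
$v_1\in F_{t_\alpha }$. Let $m_1$ be $v_1$ on $B_\delta \setminus T_\alpha $
and zero elsewhere. Then $m_1\in M_{\delta +1}$, and $m-km_1$ is supported in
the union of $T_\beta $ and the finite set $B_\delta \cap T_\alpha $. As
$\alpha $ is a limit, $m-km_1\in M_\alpha $. This proves (\ref{div}).

Now let $\varphi :M^f\rightarrow M^g$ and $\varphi ':M^g\rightarrow M^f$
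satisfy $\varphi '\varphi =1$. Let $C$ be the closed unbounded set of limit
ordinals $\alpha $ such that $\varphi [M_\alpha ^f]\subseteq M_\alpha ^g$ and
$\varphi '[M_\alpha ^g]\subseteq M_\alpha ^f$. Let $C'$ be its set of limit
points, and fix $\delta \in C'\cap E$.

The group $M_{\delta +1}^f/M_\delta ^f$ is divisible. The group
$M^g/M_{\delta +1}^g$ embeds in $M^g$ by (\ref{split}), so it has no non-zero
divisible subgroup. Hence the map between them induced by $\varphi $ is zero;
that is, $\varphi [M_{\delta +1}^f]\subseteq M_{\delta +1}^g$. Therefore there
is a homomorphism $\psi :F_\delta ^f\rightarrow F_\delta ^g$ with
\begin{equation*}
\psi (\lim\nolimits_\delta m)=\lim\nolimits_\delta \varphi (m)\qquad
(m\in M_{\delta +1}^f).
\end{equation*}
Given $v\in F_\delta ^f$, choose $m\in M_{\delta +1}^f$ with limit $v$, and
apply (\ref{div}) to both $m$ and $\varphi (m)$. For all sufficiently large
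$\alpha \in C\cap \delta $ and all $k\geq 1$ we obtain
\begin{equation*}
v\in kF_{t_\alpha }^f\ \Rightarrow \ m\in kM_{\delta +1}^f+M_\alpha ^f\
\Rightarrow \ \varphi (m)\in kM_{\delta +1}^g+M_\alpha ^g\ \Rightarrow \
\psi (v)\in kF_{t_\alpha }^g.
\end{equation*}
Since $C\cap \delta $ is cofinal in $\delta $, this shows that $\psi $ is tame.
In the same way $\varphi '$ induces a tame
$\psi ':F_\delta ^g\rightarrow F_\delta ^f$. We have $\psi '\psi =1$, and also
$\psi \psi '=1$ if $\varphi $ is an isomorphism. Proposition \ref{tem}(c)
completes the proof.
\end{proof}

\section{The bound $\aleph _2$}

In this section we prove Theorem \ref{sharp}. Part (a) follows from Theorem
\ref{main} by counting isomorphism types.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (b)}]
Let $S$ be a monoid of cardinality less than $2^{\aleph _0}$. For finite
$w\subseteq S$, call a map $w\rightarrow D$ \textit{correct} if it preserves
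the relations $x=y$, $x\leq y$ and $x+y=z$ and their negations. By the choice
of $D$, every $w$ has a correct map.

Consider the triples $(w,n,g)$, where $w\subseteq S$ is finite, $n\in \omega $
and $g:w\times \{1,\dots ,n\}\rightarrow D$. Say that $(w',n',g')$ extends
$(w,n,g)$ if $w'\supseteq w$, $n'\geq n$, $g'\supseteq g$, and the map
$s\mapsto g'(s,j)$ is correct on $w$ whenever $n<j\leq n'$. By the
$\Delta $-system lemma, among uncountably many triples there are two with the
same $n$ whose functions agree on their common domain. Their union extends
both, so this partial order is c.c.c.

For each $s\in S$ and $N\in \omega $, the triples with $s\in w$ and $n\geq N$
form a dense set. A filter meeting all these sets yields infinite sequences
$\sigma _s$ ($s\in S$) such that, for each finite $w$, the map
$s\mapsto \sigma _s(j)$ is correct on $w$ for almost all $j$. For $t$ of
length $j$ put $f_s(t)=\sigma _s(j)$. By ($\dagger $), ($\dagger \dagger $)
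and ($\dagger \dagger \dagger $), the groups $M^{f_s}$ realize $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (c)}]
We force with finite partial functions from $\kappa $ to $2$. This preserves
cardinals and makes $2^{\aleph _0}=2^{\aleph _1}=\kappa $. Suppose that a
condition $p$ forces that $\dot M_\xi $ ($\xi <\omega _3$) are pairwise
non-isomorphic groups with underlying set $\omega _1$, and that
$\dot M_\xi \oplus \dot M_\zeta \cong \dot M_\zeta $ whenever $\xi <\zeta $.

Identify each group with the graph of its addition, and take $\dot M_\xi $ to
be a nice name for a subset of $\omega _1\times \omega _1\times \omega _1$. By
the countable chain condition, the conditions in this name have their domains
in a set $I_\xi \subseteq \kappa $ of cardinality $\aleph _1$. We may suppose
that $I_\xi $ contains the domain of $p$. Since
$\aleph _2^{\aleph _1}=\aleph _2$ in the ground model, there are $\aleph _3$
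indices $\xi $ for which the $I_\xi $ form a $\Delta $-system, say with root
$I$.

For each of these indices choose a bijection
$j_\xi :\omega _1\rightarrow I_\xi $, and use it to pull $\dot M_\xi $ back to
a nice name for the forcing with index set $\omega _1$. There are at most
$2^{\aleph _1}=\aleph _2$ possibilities for this name and for the map
$j_\xi ^{-1}|I$. So there are $\xi <\zeta $ for which both are the same.

Consequently there is a permutation of $\kappa $ which interchanges
$j_\xi (\alpha )$ and $j_\zeta (\alpha )$ for all $\alpha <\omega _1$ and fixes
$I$ pointwise. The induced automorphism of the forcing fixes $p$ and
interchanges $\dot M_\xi $ and $\dot M_\zeta $. Thus $p$ forces
$\dot M_\zeta \oplus \dot M_\xi \cong \dot M_\xi $ as well as
$\dot M_\xi \oplus \dot M_\zeta \cong \dot M_\zeta $. It therefore forces
$\dot M_\xi \cong \dot M_\zeta $, a contradiction.
\end{proof}

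By (b) and (c), the statement that every monoid of cardinality $\aleph _3$ is
realizable is independent of ZFC +
$2^{\aleph _0}=2^{\aleph _1}=\aleph _4$.

\begin{thebibliography}{99}

\bibitem{AG} P. Ara and K. R. Goodearl, \textit{Leavitt path algebras of
separated graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

\bibitem{AGS} M. Asgharzadeh, M. Golshani and S. Shelah, \textit{Kaplansky
test problems for $R$-modules in ZFC}, arXiv:2106.13068.

\bibitem{B} G. M. Bergman, \textit{Coproducts and some universal ring
constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{BD} G. M. Bergman and W. Dicks, \textit{Universal derivations and
universal ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem{C64} A. L. S. Corner, \textit{On a conjecture of Pierce concerning
direct decompositions of Abelian groups}, Proc. Colloq. Abelian Groups
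(Tihany, 1963), Akad\'{e}miai Kiad\'{o}, Budapest, 1964, 43--48.

\bibitem{C69} A. L. S. Corner, \textit{Endomorphism algebras of large modules
with distinguished submodules}, J. Algebra \textbf{11} (1969), 155--185.

\bibitem{E} P. C. Eklof, \textit{The structure of $\omega _1$-separable
groups}, Trans. Amer. Math. Soc. \textbf{279} (1983), 497--523.

\bibitem{EFS} P. C. Eklof, M. Foreman and S. Shelah, \textit{On invariants for
$\omega _1$-separable groups}, Trans. Amer. Math. Soc. \textbf{347} (1995),
4385--4402.

\bibitem{EM} P. C. Eklof and A. H. Mekler, \textit{Almost Free Modules:
Set-theoretic Methods}, revised ed., North-Holland, 2002.

\bibitem{ES} P. C. Eklof and S. Shelah, \textit{The Kaplansky test problems
for $\aleph _1$-separable groups}, Proc. Amer. Math. Soc. \textbf{126} (1998),
1901--1907.

\bibitem{F} L. Fuchs, \textit{Infinite Abelian Groups}, vol. I, Academic
Press, 1970.

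\bibitem{GHS} R. G\"{o}bel, D. Herden and S. Shelah, \textit{Prescribing
endomorphism algebras of $\aleph _n$-free modules}, J. Eur. Math. Soc.
\textbf{16} (2014), 1775--1816.

\bibitem{K} I. Kaplansky, \textit{Infinite Abelian Groups}, University of
Michigan Press, 1954.

\bibitem{Kei} H. J. Keisler, \textit{Ultraproducts and saturated models},
Indag. Math. \textbf{26} (1964), 178--186.

\bibitem{KS} J. Kennedy and S. Shelah, \textit{On regular reduced products},
J. Symbolic Logic \textbf{67} (2002), 1169--1177.

\bibitem{KSV} J. Kennedy, S. Shelah and J. V\"{a}\"{a}n\"{a}nen,
\textit{Regular ultrapowers at regular cardinals}, arXiv:1307.6396.

\bibitem{Ke} J. Ketonen, \textit{The structure of countable Boolean algebras},
Ann. of Math. (2) \textbf{108} (1978), 41--89.

\bibitem{Ku} K. Kunen, \textit{Inaccessibility properties of cardinals},
Ph.D. thesis, Stanford University, 1968.

\bibitem{Th} B. Thom\'{e}, \textit{$\aleph _1$-separable groups and
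Kaplansky's test problems}, Forum Math. \textbf{2} (1990), 203--212.

\bibitem{Tr} V. Trnkov\'{a}, \textit{Representation of semigroups by products
in a category}, J. Algebra \textbf{34} (1975), 191--204.

\end{thebibliography}

\end{document}
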